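# The Approximability of Temporal Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akrida, Mertzios, Spirakis and Zamaraev approximated Sliding Window Temporal Vertex Cover within $2\Delta$, within $d$ and within $2k$. Here $\Delta$ is the window length, $d$ is the maximum snapshot degree and $k$ is the maximum edge frequency. They asked whether ratio $o(\Delta)$ or $o(d)$ is possible. We settle both questions.

For every $\Delta$ the problem has a sharp approximation threshold, which lies between $\Delta/2+1$ and $\Delta/2+3/2$. We find it exactly for $\Delta\le3$, and for Temporal Vertex Cover with any fixed lifetime. In terms of the degree, the best ratio is $(1+o(1))\ln d$. The ratio $2k$ is optimal.

The sharp lower bounds in $\Delta$ and $k$ use the Unique Games Theorem. The answers to the $o(\Delta)$ and $o(d)$ questions do not depend on it.

## 1. Introduction

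An instance of Sliding Window Temporal Vertex Cover (SW-TVC) consists of a simple graph $G=(V,E)$ on $n$ vertices, integers $T\ge\Delta\ge1$, and a nonempty set $\lambda(e)\subseteq[T]$ of active times for each edge $e$. A *window* is a set of $\Delta$ consecutive integers in $[T]$.

We say that $U\subseteq[T]$ *serves* $e$ if $U\cap\lambda(e)\cap W\neq\emptyset$ for every window $W$ that meets $\lambda(e)$. A *cover* is a family of sets $S_v\subseteq[T]$, $v\in V$, such that $S_u\cup S_v$ serves $uv$ for every edge $uv$. The goal is to minimize $\sum_v|S_v|$, and we write OPT for the minimum. The case $T=\Delta$ is Temporal Vertex Cover (TVC) with lifetime $T$.

The *snapshot degree* $d$ is the largest number of edges at one vertex that are active at the same time. The *frequency* $k$ is the maximum of $|\lambda(e)\cap W|$ over all edges and windows.

### Previous results

Akrida, Mertzios, Spirakis and Zamaraev [1] introduced both problems. They gave algorithms with ratios $2\Delta$, $2k$, $d$ and $\ln n+\ln\Delta+\frac12$. Their Problem 2 asks whether $2\Delta$ and $d$ can be improved, in particular to $o(\Delta)$ or $o(d)$.

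Hamm, Klobas, Mertzios and Spirakis [2] improved $d$ to $d-1$ for $d\ge3$. Heck and Akrida [3] obtained ratio $\Delta-1$ when every snapshot is a star.

For unbounded $\Delta$, the problem contains Set Cover [1]. For fixed $\Delta$, the best lower bound known to us is the factor $2-\varepsilon$ inherited from Vertex Cover [4, 5], which does not grow with $\Delta$.

### New results

Define
$$
h(\Delta)=\frac2\Delta\max_{j\in[\Delta]}j(\Delta+1-j)=
\begin{cases}\frac\Delta2+1,&\Delta\text{ even},\\[2pt] \frac\Delta2+1+\frac1{2\Delta},&\Delta\text{ odd}.\end{cases}
$$
All algorithms below are deterministic and run in polynomial time.

**Theorem 1 (window length).**

- **(a)** SW-TVC has a $(\Delta+3)/2$-approximation algorithm, even when $\Delta$ is part of the input.
- **(b)** For every fixed $\Delta$ and $\varepsilon>0$, it is NP-hard to approximate within $h(\Delta)-\varepsilon$, even when $T=\Delta$.
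- **(c)** Ratio $h(\Delta)$ is achievable if $T=\Delta$ or $\Delta\le3$. Thus the best ratio for TVC with lifetime $T$ is exactly $h(T)$, and the best ratios for $\Delta=1,2,3$ are $2,2,8/3$.
- **(d)** For every fixed $\Delta$ there is a number $\rho_\Delta\in[h(\Delta),(\Delta+3)/2]$ such that, for every fixed $\varepsilon>0$, ratio $\rho_\Delta+\varepsilon$ is achievable and ratio $\rho_\Delta-\varepsilon$ is NP-hard. This number is the integrality gap of an explicit linear program.

**Theorem 2 (degree).** For $d\ge3$, SW-TVC has a $(\ln d+\ln\ln d+2)$-approximation algorithm, with $\Delta$ part of the input.

This is optimal up to an additive $O(\ln\ln d)$. Trevisan [10] showed that Set Cover with sets of size at most $d$ is NP-hard to approximate within $\ln d-O(\ln\ln d)$. The optimum-preserving reduction of [1] turns set sizes into snapshot degrees.

**Theorem 3 (frequency).** For every $k\ge1$ and $\varepsilon>0$ there is a constant $\Delta$ for which SW-TVC with frequency at most $k$ is NP-hard to approximate within $2k-\varepsilon$.

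The lower bounds in Theorems 1 and 3 use the Unique Games Theorem, proved in the recent preprint [4]. The next bound uses the 2-to-1 Games Theorem [6] instead, and already rules out ratio $o(\Delta)$ unless P = NP.

**Theorem 4.** For every fixed $\Delta\ge4$, SW-TVC is NP-hard to approximate within $(1-1/\sqrt2)\Delta$.

### Methods

The main new algorithmic tool is Lemma 6. It shows that if every edge of a hypergraph lies within $\Delta$ consecutive integers, then the hitting set LP has integrality gap at most $(\Delta+3)/4$. For comparison, colouring the integers modulo $\Delta$ and applying Lovász's theorem on partite hypergraphs (see [11]) gives $\Delta/2$.

The lower bounds turn a gap instance with one vertex and many loops into hard instances. Converting LP gaps into Unique Games hardness, and rounding by merging variables, are ideas of Kumar, Manokaran, Tulsiani and Vishnoi [8], building on Khot and Regev [5]. Elbassioni, Gajjala and Ray [9] recently used this conversion with set-valued labels. We prove our version in full, because it must handle loops, output simple graphs, and also work from 2-to-1 games.

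## 2. Rounding in terms of the window length

A *template* is an instance in which loops, parallel edges and nonnegative rational vertex weights $w_v$ are allowed. A cover of a template costs $\sum_vw_v|S_v|$. Ordinary instances have unit weights.

For a vector $y$, write $y(A)=\sum_{t\in A}y_t$. Let LP denote the minimum of $\sum_vw_v\,x_v([T])$ over vectors $x_v\in\mathbb R_{\ge0}^T$ satisfying
$$
x_u(A)+x_v(A)\ge1\qquad\text{for every edge } uv \text{ and every nonempty } A=\lambda(uv)\cap W, \tag{1}
$$
where $W$ ranges over the windows. For a loop, the constraint reads $2x_v(A)\ge1$. Clearly $\mathrm{LP}\le\mathrm{OPT}$.

Given $y\in\mathbb Q_{\ge0}^T$, call a set $A$ *heavy* if it lies in a window and $y(A)\ge1$. A *$c$-rounding* is an algorithm that, given $y$, returns a set $S\subseteq[T]$ that meets every heavy set and has $|S|\le c\,y([T])$.

**Lemma 5.** A $c$-rounding yields a cover of cost at most $2c\cdot\mathrm{LP}$.

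*Proof.* Solve the LP, and let $S_v$ be the rounding of $2x_v$. In each constraint (1), one endpoint, say $u$, has $x_u(A)\ge\frac12$. Then $A$ is heavy for $2x_u$, so $S_u$ meets $A$. ∎

### 2.1 The general case

**Lemma 6.** For any $s\in\mathbb R_{\ge0}^T$ there is a random set $S\subseteq[T]$ such that $\Pr[t\in S]\le s_t$ for all $t$ and, with probability one,
$$
s(I\setminus S)<\frac{|I|+3}{4}\qquad\text{for every interval } I\subseteq[T]. \tag{2}
$$
For rational $s$, a set $S$ satisfying (2) and $|S|\le s([T])$ can be found deterministically in polynomial time.

*Proof.* Think of the omitted mass as entering a queue that drains at rate $\frac14$. We will keep the distribution of the queue length fixed.

Let $\nu$ be the distribution with density
$$
f=\mathbf 1_{[0,3/4)}+\mathbf 1_{[1/4,1/2)},
$$
and let $F(x)=\nu([x,\infty))$. Direct integration gives, for all real $x$,
$$
F(x-\tfrac14)-F(x)=\max\{0,\min(x,1-x)\}. \tag{3}
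$$

We construct indicators $X_t$ of the events $t\notin S$, together with random variables $Q_0,\dots,Q_T$, each with law $\nu$, such that
$$
Q_t\ge Q_{t-1}+s_tX_t-\tfrac14. \tag{4}
$$
Sample $Q_0$ from $\nu$. At step $t$ there are three cases.

- If $s_t\le\frac14$, put $X_t=1$ and $Q_t=Q_{t-1}$.
- If $s_t\ge1$, put $X_t=0$ and $Q_t=Q_{t-1}$.
- Otherwise, put $X_t=1$ with probability $1/f(Q_{t-1})$ if $Q_{t-1}<1-s_t$, and put $X_t=0$ in all other cases.

The first two cases satisfy (4) and $\Pr[t\in S]\le s_t$.

In the third case $1-s_t<\frac34$. So the law of $Q_{t-1}$, restricted to the event $X_t=1$, is Lebesgue measure on $[0,1-s_t)$. In particular $\Pr[t\in S]=s_t$. For $Y=Q_{t-1}+s_tX_t$ we have
$$
\Pr[Y\ge x]=F(x)+\operatorname{length}\big([0,1-s_t)\cap[x-s_t,x)\big).
$$
The intersection lies in both $[0,x)$ and $[x-s_t,1-s_t)$. Its length is therefore at most the right side of (3), and hence $\Pr[Y\ge x]\le F(x-\frac14)$.

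This says that $\nu$ stochastically dominates $Y-\frac14$. The quantile coupling gives a variable $Q_t$ with law $\nu$ that satisfies (4).

Summing (4) over $I=\{a+1,\dots,b\}$ gives
$$
s(I\setminus S)\le\frac{|I|}4+Q_b-Q_a<\frac{|I|+3}4 .
$$
This proves the first statement. Taking expectations shows that some set satisfying (2) has $|S|\le s([T])$.

To find such a set, define $q_0=0$ and
$$
q_t=\max\{0,\;q_{t-1}+s_t\mathbf 1[t\notin S]-\tfrac14\}.
$$
Condition (2) holds exactly when $q_t<\frac34$ for all $t$. For each $t$ and $j$, compute the least $q_t$ attainable with $|S\cap[t]|=j$ and $q_1,\dots,q_t<\frac34$. The recurrence is monotone in $q_{t-1}$, so this dynamic program finds a smallest feasible $S$ in $O(T^2)$ arithmetic operations. ∎

**Proof of Theorem 1(a).** Let $c=(\Delta+3)/4$ and apply Lemma 6 to $s=cy$. Then $y(W\setminus S)<1$ for every window $W$, so $S$ meets every heavy set. This is a $c$-rounding, and Lemma 5 applies. ∎

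If every snapshot is a star, some optimal cover uses only the centres. The problem is then to hit the nonempty sets $\lambda(e)\cap W$, and the factor 2 in Lemma 5 is not needed. We get ratio $(\Delta+3)/4$, which improves the ratio $\Delta-1$ of [3] for all $\Delta\ge3$.

### 2.2 The exact cases

**Proof of Theorem 1(c).** In each case we give an $h(\Delta)/2$-rounding.

*The case $T=\Delta$.* Reorder so that $y_1\ge\dots\ge y_\Delta$. Let $j\ge0$ be least with $y_{j+1}+\dots+y_\Delta<1$, and put $S=\{1,\dots,j\}$. This set meets every heavy set.

If $j\ge1$, the smallest $\Delta+1-j$ entries sum to at least 1, so $y([\Delta])\ge\Delta/(\Delta+1-j)$. Hence
$$
j\le\frac{j(\Delta+1-j)}{\Delta}\,y([\Delta])\le\frac{h(\Delta)}2\,y([\Delta]).
$$

In the remaining cases $\Delta$ is constant. A smallest set meeting all heavy sets can then be found by dynamic programming over the last $\Delta-1$ decisions, so we need only prove that a small enough set exists.

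*The case $\Delta\le2$.* All heavy sets are intervals, so their incidence matrix is totally unimodular. Since $y$ is a fractional hitting set, there is a hitting set of size at most $y([T])$.

*The case $\Delta=3$.* Put $a_t=\min(3,4y_t)$. We construct a random set $S$ with $\Pr[t\in S]=a_t/3\le\frac43y_t$. Each $t$ with $a_t=3$ then always lies in $S$. So it suffices that $S$ meets every subset $A$ of a window with $a(A)\ge4$.

We specify the law of $S$ on each window so that consecutive windows agree on their common pair. Such laws extend to $[T]$: sample each decision conditionally on the previous two.

Let $\xi$ be uniform in $(0,1)$, and let $(\theta_1,\theta_2,\theta_3)$ be a uniformly random ordering of $(\xi,1+\xi,3-\xi)$. Each $\theta_i$ is uniform in $(0,3)$, and any two sum to at most 4.

Omit the $i$-th element $t$ of a window exactly when $a_t<\theta_i$, and call this event $O_i$. The marginals are correct, and every pair with $a$-sum at least 4 is met. Consecutive windows agree because the thresholds are exchangeable.

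It remains to treat a window whose total is at least 4 while every pair has sum below 4. Let $b$ be its middle value and $a\le a'$ its outer values, so that $a<2$. We claim that
$$
\Pr[\theta_2>b,\ \theta_1>a']\le\Pr[\theta_2>b,\ \theta_1\le a]. \tag{5}
$$
By exchangeability, (5) says that $\Pr[O_1\cap O_2]+\Pr[O_3\cap O_2]\le\Pr[O_2]$. We can therefore recouple $O_1$ and $O_3$, conditionally on $O_2$, so that they are disjoint. This preserves the laws of both consecutive pairs and ensures that the window is met.

To prove (5), condition on $\theta_2=\theta$. Then $\theta_1$ takes one of two equally likely values. These are $1+\theta$ and $3-\theta$ if $\theta<1$. They are $4-\theta$ and $\min(\theta-1,3-\theta)$ if $\theta>1$.

Suppose $b\ge1$. Then $a'\ge2-b/2\ge\min(1,3-b)$. So the event on the left of (5) requires $\theta_1=4-\theta$ and $b<\theta<4-a'\le a+b$. Its probability is at most $\min(a,3-b)/6$. The event on the right occurs whenever $\theta>\max(b,3-a)$ and $\theta_1$ takes the smaller value, which has probability $\min(a,3-b)/6$.

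Suppose $b<1$. Restricted to the event $\theta_2>b$, the density of $\theta_1$ is $\frac16$ on $(1,1+b)\cup(3-b,3)$ and $\frac13$ elsewhere on $(0,3)$. Since $a'>3-a$, the left side of (5) is at most $(2a-\min(a,b))/6$. Since $a<2<3-b$, the right side is at least this much. ∎

## 3. Hardness

### 3.1 Results used

A *$D$-to-1 game* is a bipartite multigraph with a rational probability distribution on its edges. Each edge $g$ carries a map $\pi_g:[DR]\to[R]$, all of whose fibres have size $D$. A labelling $\ell$ gives the left vertices labels in $[DR]$ and the right vertices labels in $[R]$. It satisfies $g=(u,v)$ if $\pi_g(\ell(u))=\ell(v)$. The *value* of the game is the largest probability, over all labellings, that a random edge is satisfied.

**Fact A** ([4, Theorem 1.1] for $D=1$; [6] for $D=2$)**.** Let $D\in\{1,2\}$. For every $\eta\in(0,\frac12)$ there is an $R$ such that it is NP-hard to distinguish $D$-to-1 games of value at least $1-\eta$ from those of value at most $\eta$.

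Let $f$ be a function on a finite product space with the uniform measure, with Efron–Stein decomposition $f=\sum_Jf_J$. Put
$$
\mathrm{Inf}_i^{\le p}(f)=\sum_{J\ni i,\ |J|\le p}\|f_J\|_2^2 .
$$
We identify sets with their indicator functions and use three standard properties [7, Section 2].

- For a set $X$, we have $\sum_i\mathrm{Inf}_i^{\le p}(X)\le p$.
- Permuting the symbols of the alphabet does not change influences.
- If coordinates are grouped into blocks of size $D$, then $\mathrm{Inf}^{\le p}$ of a block is at most the sum of $\mathrm{Inf}^{\le Dp}$ over its coordinates.

A *mixing kernel* is a symmetric stochastic matrix whose square has only positive entries. All its eigenvalues except the top one have absolute value below 1. The next fact follows from [7, Theorem 3.1], since the Gaussian lower bound there is bounded away from zero for sets of density at least $\varepsilon$.

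**Fact B** (Dinur, Mossel and Regev)**.** Let $K$ be a mixing kernel on a finite set $\Sigma$, and let $\varepsilon>0$. There are $\delta>0$ and $p\in\mathbb N$ with the following property for every $R$. Suppose $X,Y\subseteq\Sigma^R$ have density at least $\varepsilon$, and $\prod_iK(x_i,y_i)=0$ for all $x\in X$ and $y\in Y$. Then some $i$ satisfies both $\mathrm{Inf}_i^{\le p}(X)\ge\delta$ and $\mathrm{Inf}_i^{\le p}(Y)\ge\delta$.

### 3.2 From templates to hard instances

Let $\mathcal T$ be a template with edge set $\mathcal E$ and weights summing to 1. A *$D$-scheme* for $\mathcal T$ consists of:

- a finite set $\Omega$;
- a map $\varphi_a:\Omega\to2^{[T]}$ for each vertex $a$;
- a permutation $\sigma_e$ of $\Omega$ and a mixing kernel $K_e$ on $\Omega^D$ for each edge $e$.

For each edge $e$, with its ends $(a,b)$ in a fixed order, we require
$$
K_e(z,z')>0\ \Longrightarrow\ \varphi_a(z_i)\cup\varphi_b(\sigma_e(z'_j))\text{ serves } e\ \text{ for all } i,j\in[D]. \tag{6}
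$$
The *cost* of the scheme is $\sum_aw_a\,\mathbb E_{z\in\Omega}|\varphi_a(z)|$, where $z$ is uniform.

**Proposition 7.** Let $D\in\{1,2\}$, and suppose $\mathcal T$ has a $D$-scheme of cost $\kappa>0$. Then SW-TVC is NP-hard to approximate within any constant smaller than $\mathrm{OPT}(\mathcal T)/\kappa$. This holds for simple unweighted instances that have the same $T$ and $\Delta$ as $\mathcal T$ and use only sets $\lambda(e)$ that occur in $\mathcal T$.

*Proof.* We may assume $\mathcal E\neq\emptyset$. Fix a small rational $\varepsilon$ with $0<\varepsilon<2^{-T-1}$.

**Constants.** Choose $N$ and a colouring $\chi:\binom{[N]}2\to\mathcal E$ with the following property. For all $I,J\subseteq[N]$ of size at least $\varepsilon N$ and every $e\in\mathcal E$, there are distinct $i\in I$ and $j\in J$ with $\chi(\{i,j\})=e$. A random colouring fails with probability at most
$$
4^N|\mathcal E|\,(1-1/|\mathcal E|)^{\varepsilon N(\varepsilon N-1)/2},
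$$
which is below 1 for large $N$.

Take $\delta$ and $p$ from Fact B, valid for all the kernels $K_e$. Put
$$
m=\lceil2D^2p/\delta\rceil,\qquad r=m+1,\qquad\gamma=\frac{\varepsilon}{4^T|\mathcal E|}.
$$
Choose $\eta>0$ smaller than both $\varepsilon/(rT)$ and $\gamma/(Dr^2m^2)$. We reduce from the games given by Fact A for this $\eta$.

**Construction.** A *bundle* is a tuple $\beta=(u;g_1,\dots,g_r)$ consisting of a left vertex and $r$ edges at it, with repetitions allowed. To sample a bundle, sample $u$ from its marginal distribution, and then sample the $g_i$ independently, conditioned on $u$.

We first build a weighted instance. Its vertices are the tuples $(\beta,a,x,i)$, where $\beta$ is a bundle, $a$ is a template vertex, $x\in\Omega^{DR}$ and $i\in[N]$. Such a vertex has weight $\Pr[\beta]\,w_a|\Omega|^{-DR}/N$.

Join $(\beta,a,x,i)$ and $(\beta',b,x',j)$ if both of the following hold.

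1. We have $i\ne j$, and the template edge $e=\chi(\{i,j\})$ joins $a$ and $b$.
2. There are $g\in\beta$ and $g'\in\beta'$ with a common right endpoint such that $\varphi_a(x_l)\cup\varphi_b(x'_{l'})$ serves $e$ whenever $\pi_g(l)=\pi_{g'}(l')$.

The new edge has active times $\lambda(e)$. Since $e$ is determined by the two vertices, the graph is simple. It has polynomial size.

**Completeness.** Suppose a labelling $\ell$ has value at least $1-\eta$. If $\ell$ satisfies all edges of $\beta=(u;g_1,\dots,g_r)$, give $(\beta,a,x,i)$ the set $\varphi_a(x_{\ell(u)})$. Otherwise give it $[T]$.

The set $[T]$ serves every edge. Edges between two vertices of the first kind are served by condition 2. So this is a cover, and its cost is at most $\kappa+r\eta T\le\kappa+\varepsilon$.

**Soundness.** Suppose the game has value at most $\eta$, and let $S$ be a cover. For $U\subseteq[T]$, define
$$
X(\beta,a,U)=\{x:\ S_{(\beta,a,x,i)}=U\text{ for at least }\varepsilon N\text{ values of } i\}.
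$$
Call $U$ *popular* at $(\beta,a)$ if this set has density at least $\varepsilon$.

An unpopular set is used on at most a $2\varepsilon$ fraction of the pairs $(x,i)$. So popular sets are used on a fraction at least $1-2^{T+1}\varepsilon>0$. Let $U_{\beta,a}$ be a popular set of minimum size. Call $\beta$ *bad* if $(U_{\beta,a})_a$ is not a cover of $\mathcal T$.

We will show that a random bundle is bad with probability at most $\varepsilon$. It then follows that
$$
\mathrm{cost}(S)\ge(1-\varepsilon)(1-2^{T+1}\varepsilon)\,\mathrm{OPT}(\mathcal T). \tag{7}
$$

Suppose instead that the probability exceeds $\varepsilon$. Then there are an edge $e=(a,b)$ and sets $U,U'$ such that $U\cup U'$ does not serve $e$, and such that
$$
\mathcal B=\{\beta:\ U_{\beta,a}=U,\ U_{\beta,b}=U'\}
$$
has probability at least $\gamma$.

For $\beta\in\mathcal B$, let $L_\beta\subseteq[DR]$ consist of the coordinates $l$ for which $\mathrm{Inf}_l^{\le Dp}$ is at least $\delta/D$ on $X(\beta,a,U)$ or on $X(\beta,b,U')$. Then $|L_\beta|\le m$.

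*Claim.* Let $\beta,\beta'\in\mathcal B$, possibly equal. If $g\in\beta$ and $g'\in\beta'$ have a common right endpoint, then $\pi_g(L_\beta)\cap\pi_{g'}(L_{\beta'})\ne\emptyset$.

To prove the claim, let $X=X(\beta,a,U)$ and $Y=\sigma_e^{-1}(X(\beta',b,U'))$, with $\sigma_e$ acting coordinatewise. View both as subsets of $(\Omega^D)^R$, grouping the coordinates by the fibres of $\pi_g$ and $\pi_{g'}$ respectively.

Suppose some $x\in X$ and $y\in Y$ have $K_e$ positive on all $R$ blocks, and put $x'=\sigma_e(y)$. By the choice of $\chi$, there are $i\ne j$ with
$$
\chi(\{i,j\})=e,\qquad S_{(\beta,a,x,i)}=U,\qquad S_{(\beta',b,x',j)}=U'.
$$
By (6) these two vertices are adjacent. Their edge is not served, which is a contradiction.

So Fact B applies and gives an index in $[R]$ whose block has influence at least $\delta$ on both $X$ and $Y$. The fibre of $\pi_g$ over this index meets $L_\beta$, and the fibre of $\pi_{g'}$ over it meets $L_{\beta'}$. This proves the claim.

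For each right vertex $v$ touched by a bundle of $\mathcal B$, fix such a bundle $\beta'$ and an edge $g'\in\beta'$ ending at $v$, and put $M_v=\pi_{g'}(L_{\beta'})$. For all other right vertices put $M_v=\emptyset$. For a game edge $g=(u,v)$, let $P_g=\pi_g^{-1}(M_v)$. Then $|M_v|\le m$ and $|P_g|\le Dm$.

Let $\beta=(u;g_1,\dots,g_r)\in\mathcal B$. By the claim, $L_\beta$ meets each of $P_{g_1},\dots,P_{g_r}$. Since $r>|L_\beta|$, two of these sets intersect. By a union bound over pairs of positions, two independent edges $g,g'$ at a random left vertex satisfy $P_g\cap P_{g'}\ne\emptyset$ with probability at least $\gamma/r^2$.

Now label the game at random. Label each right vertex $v$ uniformly from $M_v$. For each left vertex $u$, sample an edge $g'$ at $u$ and label $u$ uniformly from $P_{g'}$. Use an arbitrary label when the relevant set is empty.

A random edge is satisfied with probability at least
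$$
\frac{\gamma}{r^2}\cdot\frac1{Dm}\cdot\frac1m>\eta .
$$
This contradicts the assumption on the game, so (7) holds.

**Removing weights.** Suppose the instance has $n'$ vertices, and let $M=\lceil n'T/\varepsilon\rceil$. Replace each vertex of weight $\omega$ by $\lfloor M\omega\rfloor+1$ pairwise nonadjacent copies. Replace each edge by a complete bipartite graph with the same active times.

Some optimal cover gives all copies of a vertex the same set. So the new optimum, divided by $M$, exceeds the weighted optimum by an amount between $0$ and $\varepsilon$. Taking $\varepsilon$ small enough proves the proposition. ∎

In [1], $T$ is defined as the largest active time. To match that convention, add one isolated edge active at time $T$. This changes the optimum by one and does not affect the proposition.

### 3.3 Templates with one vertex

Write $\tau(H)$ for the size of a smallest set meeting every member of a family $H$.

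**Corollary 8.** Let $D\in\{1,2\}$, and let $H$ be a nonempty family of subsets of $[\Delta]$. Let $Z\subseteq[\Delta]$ be a random set with rational probabilities such that
$$
\Pr[Z\cap A\ne\emptyset]>2^{-1/D}\qquad\text{for every } A\in H .
$$
Then TVC with lifetime $\Delta$ and all $\lambda(e)\in H$ is NP-hard to approximate within any constant smaller than $\tau(H)/\mathbb E|Z|$.

*Proof.* Take $T=\Delta$ and a single vertex of weight 1. For each $A\in H$, add a loop with active times $A$. This template has optimum $\tau(H)$.

Choose $\Omega$ and $\varphi$ so that $\varphi(z)$ has the law of $Z$ for uniform $z$. Let all the permutations be the identity. For the loop $A$, let
$$
C=\{z\in\Omega^D:\ \varphi(z_i)\cap A\ne\emptyset\text{ for all } i\},\qquad B=\Omega^D\setminus C.
$$
The hypothesis gives $|C|>|B|$. Define
$$
K=\begin{cases}
0&\text{on } B\times B,\\
1/|C|&\text{on }(B\times C)\cup(C\times B),\\
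(|C|-|B|)/|C|^2&\text{on } C\times C.
\end{cases}
$$
This matrix is symmetric and stochastic. Its columns indexed by $C$ are positive, so its square is positive. Every positive entry has an index in $C$, so (6) holds. Apply Proposition 7. ∎

**Proof of Theorem 1(b).** Let $j=\lfloor\Delta/2\rfloor+1$, and let $H$ consist of all $j$-element subsets of $[\Delta]$. Then $\tau(H)=\Delta+1-j$.

Let $Z$ equal each singleton with probability $\alpha$, and let it be empty otherwise. Since $2j>\Delta$, we may take $\alpha$ rational and arbitrarily close to $1/(2j)$ from above. Each member of $H$ is then met with probability $j\alpha>\frac12$.

Corollary 8 with $D=1$ gives hardness for every ratio below $2j(\Delta+1-j)/\Delta=h(\Delta)$. ∎

**Proof of Theorem 4.** Let $j=\lceil\Delta/\sqrt2\rceil$, let $H$ consist of all $j$-element subsets of $[\Delta]$, and let $Z$ be a uniformly random singleton. Each member of $H$ is met with probability $j/\Delta>2^{-1/2}$. Also $\mathbb E|Z|=1$ and $\tau(H)=\Delta+1-j>(1-1/\sqrt2)\Delta$. Apply Corollary 8 with $D=2$. ∎

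**Proof of Theorem 3.** The case $k=1$ is Theorem 1(b) with $\Delta=1$. For $k\ge2$ we use a hypergraph in the style of the Frankl–Rödl graphs.

Fix a rational $\gamma\in(0,\frac12)$ and a large integer $q$. Let $\Delta=k^q$, and identify $[\Delta]$ with $\mathbb Z_k^q$. Let $H$ consist of the sets $A$ with $|A|\le k$ such that, for at least $(1-\gamma)q$ coordinates $l$, some $x\in A$ has $x_l=0$.

With probability $\frac12+\gamma$, choose $l\in[q]$ uniformly and put $Z=\{x:x_l=0\}$. Otherwise put $Z=\emptyset$. Each member of $H$ is met with probability at least $(\frac12+\gamma)(1-\gamma)>\frac12$, and $\mathbb E|Z|=(\frac12+\gamma)\Delta/k$.

We show that every set $X\subseteq\mathbb Z_k^q$ of density at least $\gamma$ contains a member of $H$. Suppose $q$ is large in terms of $k$ and $\gamma$. By the bounded differences inequality [13], fewer than a $1/k$ fraction of all points are at Hamming distance more than $\gamma q/k$ from $X$.

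Hence there is an $x$ such that all $k$ points $x+(j,\dots,j)$, $j\in\mathbb Z_k$, are within that distance of $X$. In every coordinate, one of these points is zero. Replacing each point by a nearest point of $X$ affects at most $\gamma q$ coordinates in total, so it gives a member of $H$ inside $X$.

Thus $\tau(H)\ge(1-\gamma)\Delta$. Corollary 8 with $D=1$ gives hardness for every ratio below $k(1-\gamma)/(\frac12+\gamma)$. This tends to $2k$ as $\gamma\to0$. ∎

## 4. A sharp threshold for every window length

The *pair LP* of a template chooses a distribution $\mu_v$ on subsets of $[T]$ for each vertex $v$. For each edge $uv$, it also chooses a coupling of $\mu_u$ and $\mu_v$ supported on pairs whose union serves $uv$. For a loop at $v$, both marginals are $\mu_v$. The objective is to minimize $\sum_vw_v\,\mathbb E_{U\sim\mu_v}|U|$.

Call its value PLP. Taking $x_{v,t}=\Pr_{U\sim\mu_v}[t\in U]$ shows that $\mathrm{LP}\le\mathrm{PLP}$, and clearly $\mathrm{PLP}\le\mathrm{OPT}$.

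Let $\rho_\Delta$ be the least number such that $\mathrm{OPT}\le\rho_\Delta\cdot\mathrm{PLP}$ for all templates with window length $\Delta$.

**Proof of Theorem 1(d).**

*Bounds on $\rho_\Delta$.* Lemmas 5 and 6 give $\rho_\Delta\le(\Delta+3)/2$. Any 1-scheme gives a pair LP solution of the same cost: on each edge $e$, take $z$ uniform and draw $z'$ from $K_e(z,\cdot)$. So the templates in the proof of Theorem 1(b) show that $\rho_\Delta\ge h(\Delta)$.

*Hardness.* Let $0<\rho<\rho_\Delta$. Choose a template with $\mathrm{OPT}>\rho\cdot\mathrm{PLP}$ and scale its weights to sum to 1. Take a rational optimal solution of its pair LP, and let $q$ be a large common denominator.

Represent each $\mu_a$ by a map $\varphi_a$ on the uniform space $[q]$. The coupling on an edge $e=(a,b)$ is then represented by a permutation $\sigma_e$ of $[q]$ such that $\varphi_a(z)\cup\varphi_b(\sigma_e(z))$ serves $e$ for every $z$.

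Add a symbol $0$ with $\varphi_a(0)=[T]$ and $\sigma_e(0)=0$. On $\Omega=\{0,\dots,q\}$, define
$$
K(z,0)=K(0,z)=\frac1{q+1}\quad(z\in\Omega),\qquad K(z,z)=\frac q{q+1}\quad(z\ne0),
$$
with all other entries zero. This is a mixing kernel and satisfies (6) on every edge.

We obtain a 1-scheme of cost at most $\mathrm{PLP}+T/(q+1)$. For large $q$, Proposition 7 shows that ratio $\rho$ is NP-hard.

*Algorithm for bounded $T$.* Assume the instance has an edge, so that $\mathrm{OPT}\ge1$. The pair LP has polynomial size, and we solve it.

Let $p_v=\Pr_{U\sim\mu_v}[U\ne\emptyset]$. Let $b_v$ be the smallest number of the form $2^{-j}$, $j\ge0$, that is at least $\max(p_v,1/n)$. Fix a small rational $\delta>0$. For each $U\ne[T]$, round $\mu_v(U)$ down to a multiple of $\delta b_v$, and move the excess probability to $[T]$.

The new distribution can be sampled by drawing from $\mu_v$ and sometimes replacing the result by $[T]$. Doing this on both sides of each coupling preserves feasibility. Since $\sum_vp_v\le\mathrm{OPT}$, the cost increases by at most
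$$
T2^T\delta\sum_vb_v\le T2^{T+1}\delta\Big(1+\sum_vp_v\Big)\le T2^{T+2}\delta\cdot\mathrm{OPT}.
$$
Choose $\delta$ so that this is at most $\varepsilon\cdot\mathrm{OPT}$.

For a given value of $b_v$, the original probability $\mu_v(U)$ lies in $[0,b_v]$ if $U\neq\emptyset$ and in $[1-b_v,1]$ if $U=\emptyset$. So only a constant number of rounded distributions occur for that value. There are $O(\log n)$ values of $b_v$, and hence $O(\log n)$ rounded distributions in all.

Merge vertices with the same rounded distribution. Keep all edges, and weight each merged vertex by the size of its class. The resulting template has pair LP value at most $(1+\varepsilon)\mathrm{OPT}$, so it has a cover of cost at most $\rho_\Delta(1+\varepsilon)\mathrm{OPT}$.

Exhaustive search over $2^{O(T\log n)}$ assignments finds an optimal cover of this template. Giving each original vertex the set of its class produces a cover of the input with the same cost.

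*Algorithm for arbitrary $T$.* We use the shifting technique [12]. Let $L=\lceil\Delta/\varepsilon\rceil$. For each residue modulo $L$, cut the sequence of windows after every index with that residue.

Each resulting group of windows spans at most $L+\Delta-1$ time steps. Run the algorithm for bounded $T$ on the instance restricted to each span, and take the union of the covers. Every window belongs to a group, so the union is a cover.

A time $t$ lies in at most $\Delta$ consecutive windows. On average over the residues, it therefore lies in at most $1+(\Delta-1)/L\le1+\varepsilon$ spans. Restricting an optimal cover to the spans shows that, for some residue, the optima of the subinstances sum to at most $(1+\varepsilon)\mathrm{OPT}$.

The best residue gives ratio $\rho_\Delta(1+\varepsilon)^2$. Rescaling $\varepsilon$ completes the proof. ∎

## 5. Rounding in terms of the degree

**Proof of Theorem 2.** Let $x$ be an optimal solution of the LP defined by (1). For $e=uv$ and $t\in\lambda(e)$, put $z_{e,t}=x_{u,t}+x_{v,t}$, and let $m_e=\sum_{t\in\lambda(e)}z_{e,t}$. The degree bound gives
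$$
\sum_em_e\le d\cdot\mathrm{LP}. \tag{8}
$$

Fix a rational $\alpha>0$. The algorithm has two stages.

1. Put each $t$ into each $S_v$ independently with probability $\min(1,\alpha x_{v,t})$. For an edge $e=uv$, call $t\in\lambda(e)$ *marked* if this stage puts it in $S_u\cup S_v$.
2. For each edge $e$ separately, find a smallest set of further times that, together with the marked times, serves $e$. Add these times at one endpoint of $e$. Let $r_e$ be their number.

We claim that
$$
\mathbb E\,r_e\le\frac{\alpha}{\exp(\alpha)-1}\,m_e. \tag{9}
$$

Partition $[0,m_e)$ into consecutive half-open intervals $J_t$ of length $z_{e,t}$, one for each $t\in\lambda(e)$, in time order. Let $P$ be a Poisson process of rate $\alpha$ on $\mathbb R$.

The marks on $e$ are independent, and $t$ is marked with probability at least $1-\exp(-\alpha z_{e,t})$. So we may couple the marks with $P$ in such a way that $t$ is marked whenever $J_t$ meets $P$.

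Define
$$
P'=\{p+j:\ p\in P,\ j\in\{1,2,\dots\},\ P\cap(p,p+j]=\emptyset\}.
$$
This process has intensity $\sum_{j\ge1}\alpha\exp(-\alpha j)=\alpha/(\exp(\alpha)-1)$. Consecutive points of $P\cup P'$ are at distance at most 1.

Let $W$ be a window that meets $\lambda(e)$. By (1), the intervals $J_t$ with $t\in\lambda(e)\cap W$ form a half-open interval of length at least 1. That interval therefore meets $P\cup P'$.

So the marked times, together with the times $t$ for which $J_t$ meets $P'$, serve $e$. Hence $r_e\le|P'\cap[0,m_e)|$, which proves (9).

By (8) and (9), the expected cost is at most
$$
\Big(\alpha+\frac{d\alpha}{\exp(\alpha)-1}\Big)\mathrm{LP}.
$$
Let $\alpha_0=\ln d+\ln\ln d+1$, which is at most $2\ln d$, and choose $\alpha\in[\alpha_0,\alpha_0+0.1]$. The second term in the bracket decreases in $\alpha$. For $d\ge3$ it is therefore at most
$$
\frac{2d\ln d}{\mathrm e\,d\ln d-1}<0.85 .
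$$
The ratio is thus less than $\ln d+\ln\ln d+2$.

It remains to make the algorithm deterministic. Stage 2 is an interval stabbing problem, which the usual greedy scan solves optimally. The scan goes through $\lambda(e)$ in increasing order. It adds an unmarked time $t$ exactly when $t$ is the last active time in some window that contains no marked or previously added time.

The state of the scan is the last marked or added time, so there are at most $T+1$ states. For any independent marking probabilities, $\mathbb E\,r_e$ can therefore be computed exactly by dynamic programming. The method of conditional expectations then fixes the choices of stage 1 one at a time without increasing the expected cost. ∎

## 6. What remains open

For $\Delta\ge4$, the algorithm of Section 4 comes arbitrarily close to the best possible ratio $\rho_\Delta$. However, we have located $\rho_\Delta$ only within an interval of length at most $\frac12$. We conjecture that $\rho_\Delta=h(\Delta)$ for every $\Delta$. By Lemma 5, an $h(\Delta)/2$-rounding would prove this. We also do not know whether the term $\ln\ln d$ in Theorem 2 is necessary.

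## References

1. E. C. Akrida, G. B. Mertzios, P. G. Spirakis, V. Zamaraev. Temporal vertex cover with a sliding time window. *J. Comput. Syst. Sci.* 107 (2020), 108–123. arXiv:1802.07103.
2. T. Hamm, N. Klobas, G. B. Mertzios, P. G. Spirakis. The complexity of temporal vertex cover in small-degree graphs. *AAAI* 2022. arXiv:2204.04832.
3. S. Heck, E. Akrida. New approximations for temporal vertex cover on always star temporal graphs. arXiv:2604.10801, 2026.
4. OpenAI. The Unique Games Theorem. Preprint, September 2026, github.com/openai/math.
5. S. Khot, O. Regev. Vertex cover might be hard to approximate to within $2-\varepsilon$. *J. Comput. Syst. Sci.* 74 (2008).
6. I. Dinur, S. Khot, G. Kindler, D. Minzer, M. Safra. Towards a proof of the 2-to-1 games conjecture? *STOC* 2018. Completed by S. Khot, D. Minzer, M. Safra, Pseudorandom sets in Grassmann graph have near-perfect expansion, *Ann. of Math.* 198 (2023).
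7. I. Dinur, E. Mossel, O. Regev. Conditional hardness for approximate coloring. *SIAM J. Comput.* 39 (2009). Numbering follows arXiv:cs/0504062.
8. A. Kumar, R. Manokaran, M. Tulsiani, N. K. Vishnoi. On LP-based approximability for strict CSPs. *SODA* 2011.
9. K. Elbassioni, R. Gajjala, S. Ray. Tight approximation thresholds for geometric stabbing. arXiv:2607.28062, 2026.
10. L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. *STOC* 2001.
11. R. Aharoni, R. Holzman, M. Krivelevich. On a theorem of Lovász on covers in $r$-partite hypergraphs. *Combinatorica* 16 (1996).
12. D. S. Hochbaum, W. Maass. Approximation schemes for covering and packing problems in image processing and VLSI. *J. ACM* 32 (1985).
13. C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 1989.
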